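\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Isoperimetric gaps for metric relative hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add four isoperimetric conditions to Sisto's characterizations of relative hyperbolicity for geodesic metric spaces. One is the metric form of Osin's definition, which Sisto asked for. The other three compare the relative area of a loop with its ordinary length, and appear to be new for groups as well.

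Suppose that the candidate peripheral sets have bounded coarse intersections. If they are undistorted, linear area suffices. If in addition the intersections grow at most linearly, with slope $M$, then area $n^{1+c/\log M}$ suffices. If they are Morse, area $n^{2-\epsilon}$ suffices. The first bound is optimal, and so are the exponents in the other two, up to the value of the absolute constant $c$.
\end{abstract}

\maketitle

\section{Introduction}

Relatively hyperbolic groups go back to Gromov \cite{Gr}, and Dru\c{t}u and Sapir \cite{DS} extended the notion to a geodesic space $X$ with a collection of subsets $\calP$. The main theorem of Sisto's paper \cite{Si} says that, for $\calP$ uniformly coarsely connected, it is equivalent to each of four conditions (RH0)--(RH3). These concern geodesic triangles, the Bowditch space and the coned-off space. In \cite[Section 3]{Si} he leaves open the problem of giving a metric characterization by relative isoperimetric inequalities, like that of Osin for groups \cite{Os}.

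We solve this problem, and show that much less control on area is needed than in Osin's definition. The relative area of a loop is the number of cells of size at most $r$ needed to fill it, peripheral loops being free. It gives rise to two functions, defined in Section \ref{defs}. The function $\hat\delta_r(n)$ is the analogue of Osin's. It bounds the area of loops with $n$ steps, where a step may be an arbitrarily long jump inside some $P\in\calP$. The smaller function $\delta_r(n)$ only involves ordinary loops of length $n$ in $X$.

Condition $(\alpha_1)$ of \cite{DS} asks that, for each $t\geq1$, the $t$-neighborhoods of distinct members of $\calP$ intersect in sets of uniformly bounded diameter. We call $\calP$ \emph{$M$-isolated}, where $M\geq2$, if $Mt$ is such a bound. Set
$$\theta(M)=\frac{\log(6/5)}{\log(50M)}.$$

\begin{thm}\label{main}
Let $X$ be a geodesic metric space and $\calP$ any collection of non-empty subsets. Each of the following conditions, required for some $r$, is equivalent to $X$ being hyperbolic relative to $\calP$.
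\begin{itemize}
\item[(RH4)] $\hat\delta_r(n)=o(n^2)$.
\item[(RH5)] $\calP$ is undistorted and satisfies $(\alpha_1)$, and $\delta_r(n)=O(n)$.
\item[(RH6)] $\calP$ is undistorted and $M$-isolated for some $M$, and $\delta_r(n)=o(n^{1+\theta(M)})$.
\item[(RH7)] $\calP$ is Morse and satisfies $(\alpha_1)$, and $\delta_r(n)=O(n^{2-\epsilon})$ for some $\epsilon>0$.
\end{itemize}
When they hold, $\hat\delta_r(n)=O(n)$ for all large $r$.
\end{thm}

No properness or group action is assumed. The proof also removes the coarse connectedness hypothesis from Sisto's characterization (RH2), see Corollary \ref{rh2}.

The Euclidean plane, with $\calP=\emptyset$, shows that the exponent $2$ in (RH4) and (RH7) is optimal. One might expect $2$ to be the right exponent in (RH5) and (RH6) too, but it is not.

\begin{thm}\label{sharp}
For each of the following properties there is a collection $\calP$ of squares in the plane that has the property and relative to which the plane is not hyperbolic.
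\begin{enumerate}
\item $(\alpha_1)$ holds and $\delta_5(n)=O(g(n))$, for any given $g$ with $g(n)/n\to\infty$.
\item $\calP$ is $M$-isolated and $\delta_5(n)=O(n^{1+50\theta(M)})$, for any given $M\geq10$.
\end{enumerate}
\end{thm}

Here is how Theorem \ref{main} compares with earlier work. For $\calP=\emptyset$, (RH4) is a form of Gromov's theorem that a subquadratic isoperimetric inequality implies hyperbolicity \cite{Gr,Bo95,We}. For groups, the characterization by a linear or subquadratic relative Dehn function is due to Osin \cite{Os}. It has homological and cohomological variants \cite{GM,MP,Mi}, and the coarse geometry of the relative Dehn function is studied in \cite{HMS}. A cohomological criterion for graphs with a collection of uniformly hyperbolic subgraphs is given in \cite{MPSV}. So (RH4) is the expected metric statement.

The main content lies in (RH5)--(RH7), which to our knowledge are new even for Cayley graphs of finitely presented groups. The known isoperimetric criteria measure loops in a coned-off or cusped space, where long peripheral paths become short. The closest precedent for (RH5) is Bowditch's theorem that a hyperbolic group is hyperbolic relative to any finite almost malnormal family of quasiconvex subgroups \cite[Theorem 7.11]{Bo12}, together with its relative version \cite{Ya}. In those results the ambient group is assumed to be (relatively) hyperbolic from the start.

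Our main tool is Theorem \ref{split}, which says roughly the following.

\medskip
{\bf Splitting Lemma:} \emph{Let $\calP$ be undistorted and satisfy $(\alpha_1)$. Suppose that every loop of length $n$ can be cut, along chords of length $o(n)$, into cycles that have diameter $o(n)$ or lie close to a member of $\calP$. Then $X$ is hyperbolic relative to $\calP$.}
\medskip

This is a relative form of Gromov's filling radius criterion \cite{Gr}. To apply it, we look at a filling at coarser and coarser scales. By Menger's theorem, the parts of the filling that do not branch can be thrown away. Where it does branch, coarsening saves a definite fraction of its length.

The last section contains applications, including the version of Theorem \ref{main} for groups, and the examples of Theorem \ref{sharp}.

\section{Relative hyperbolicity and asymptotic cones}

Throughout, $(X,d)$ is a geodesic metric space and $\calP$ is a collection of non-empty subsets. We write $N_t(A)=\{x: d(x,A)\leq t\}$, so that $N_t(x)$ is a closed ball.

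\begin{defn}
For $t\geq1$ set
$$B(t)=\max\Big\{2t,\ \sup_{P\neq P'\in\calP}\diam\big(N_t(P)\cap N_t(P')\big)\Big\}.$$
The collection $\calP$ satisfies $(\alpha_1)$ if $B(t)<\infty$ for all $t$. It is \emph{$M$-isolated} if $B(t)\leq Mt$ for all $t\geq1$.
\end{defn}

\begin{defn}
The collection $\calP$ is \emph{undistorted} if there is $\lambda\geq1$ such that, for all $P\in\calP$, any $x,y\in P$ are joined by a path in $N_\lambda(P)$ of length at most $\lambda d(x,y)+\lambda$. It is \emph{Morse} if for each $K$ there is $\mu$ such that, for all $P\in\calP$, every $(K,K)$-quasi-geodesic with endpoints in $P$ lies in $N_\mu(P)$.
\end{defn}

Morse collections are undistorted, as one sees by considering geodesics.

Asymptotic cones are taken with respect to a non-principal ultrafilter $\omega$, arbitrary base points and scaling factors $d_n\to\infty$. Statements about the index $n$, including the notation $O(d_n)$ and $o(d_n)$, are understood along $\omega$. A \emph{limit set} is a non-empty ultralimit of sets $P_n\in\calP$. Limit sets are closed.

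\begin{defn}[\cite{DS,Dr}]
The space $X$ is \emph{hyperbolic relative to} $\calP$ if in every asymptotic cone the limit sets are geodesic subsets and the following hold.
\begin{itemize}
\item[$(T_1)$] If $P_n\neq P'_n$ $\omega$-almost surely, the limits of $(P_n)$ and $(P'_n)$ share at most one point.
\item[$(T_2)$] Every non-trivial simple geodesic triangle lies in a limit set.
\end{itemize}
\end{defn}

By \cite{Dr} this is equivalent to the definition used in \cite{Si}. For $\calP=\emptyset$ it is equivalent to Gromov hyperbolicity.

\begin{defn}
The \emph{coned-off graph} $\hat X$ has the points of $X$ as vertices. Distinct points at distance at most $1$ are joined by a \emph{plain edge}. In addition, for each $P\in\calP$, any two distinct points of $P$ are joined by a \emph{$P$-edge}. Thus $\hat X$ may have multiple edges.
\end{defn}

We will use the following known properties.

\begin{thm}\label{known}
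Let $X$ be hyperbolic relative to $\calP$.
\begin{enumerate}
\item \cite[Theorem 4.1, Lemma 4.15]{DS} $\calP$ satisfies $(\alpha_1)$ and is Morse.
\item \cite[Theorem 1.1]{Si} $\hat X$, with edges of length one, is hyperbolic.
\end{enumerate}
\end{thm}

Regarding (2), note that a Morse collection is uniformly coarsely connected, and that $\hat X$ is quasi-isometric to the coned-off space of \cite{Si}.

\section{The isoperimetric functions}\label{defs}

All chains are finite and have coefficients in $\mathbb Z/2$. So a \emph{cycle} in a graph is a finite set of edges meeting each vertex an even number of times. A \emph{loop} is a closed edge path in $\hat X$, and we also regard it as a cycle. It is \emph{plain} if all its edges are plain. Diameters are measured with $d$, and the \emph{length} of an edge with endpoints $x,y$ is $d(x,y)$.

\begin{defn}
Let $r$ be a positive integer. An \emph{$r$-cell} is a loop with at most $r$ edges whose vertex set has diameter at most $r$. For a loop $\gamma$, let $\Area_r(\gamma)$ be the least $m$ such that
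\begin{equation}\label{area}
\gamma=\sigma_1+\dots+\sigma_m+\sum_{P\in\calP}z_P,
\end{equation}
where the $\sigma_i$ are $r$-cells, each $z_P$ is a cycle of $P$-edges, and almost all $z_P$ vanish. If there is no such $m$, the area is infinite.

We denote by $\hat\delta_r(n)$ the supremum of $\Area_r$ over all loops with at most $n$ edges, and by $\delta_r(n)$ the supremum over the plain ones.
\end{defn}

A van Kampen diagram gives an expression \eqref{area}. So an upper bound on $\Area_r$ follows from the same bound on the usual homotopical area.

\begin{rem}\label{graph}
Suppose that $X$ is a graph with unit edges. Moving points to nearest vertices shows that a plain loop with $n$ edges is the sum of at most $n$ $5$-cells and a closed edge path of $X$ with at most $2n$ edges.
\end{rem}

It is convenient to treat small balls and members of $\calP$ in the same way.

\begin{defn}
A \emph{label} is an element of the disjoint union $\calP\sqcup X$, a point being regarded as a singleton. A \emph{$t$-polygon} with $m\geq2$ sides consists of points $x_1,\dots,x_m$ and pairwise distinct labels $Q_1,\dots,Q_m$ with $x_i,x_{i+1}\in N_t(Q_i)$, indices being taken modulo $m$. Its \emph{perimeter} is $\sum d(x_i,x_{i+1})$.
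\end{defn}

For distinct labels $Q,Q'$ we have $\diam(N_t(Q)\cap N_t(Q'))\leq B(t)$.

\section{Splitting loops}

By a \emph{cycle on} a set $A\subseteq X$ we mean a cycle in the complete graph with vertex set $A$. Forgetting the types of the edges turns a cycle of $\hat X$ into a cycle on $X$. Whenever $\gamma$ is a plain loop, $\Gamma$ denotes the finite set of points that it visits.

\begin{defn}
A plain loop $\gamma$ \emph{splits at scale} $u$ if there is $t\geq1$ with $B(t)\leq u$ and the following property. The loop $\gamma$ is a sum of cycles on $\Gamma$ with edges of length at most $u$, each of which has diameter at most $u$ or has all its vertices in $N_t(P)$ for some $P\in\calP$.
\end{defn}

A loop that splits at some scale also splits at all larger scales.

\begin{thm}[Splitting Lemma]\label{split}
Let $\calP$ be undistorted and satisfy $(\alpha_1)$. Suppose that for every $\epsilon>0$ and all large $N$, every plain loop with at most $N$ edges splits at scale $\epsilon N$. Then $X$ is hyperbolic relative to $\calP$.
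\end{thm}

We begin with some lemmas on limit sets, whose methods come from \cite{DS,DMS}. A subset of a cone is \emph{arc-convex} if it contains every topological arc with endpoints in it. We call $\calP$ \emph{asymptotically convex} if all limit sets in all cones are arc-convex.

A \emph{limit path} is an ultralimit of paths of length $O(d_n)$. Any path in a cone can be approximated arbitrarily well by a limit path with the same endpoints: join finely spaced points by ultralimits of geodesics.

\begin{lemma}\label{detour}
Suppose that the limit set $P_\omega$ of $(P_n)$ is not arc-convex. Then there are $x_n,y_n\in P_n$, with limits $x,y$ at distance $D>0$, and paths $\beta_n$ from $x_n$ to $y_n$ of length $O(d_n)$, whose limit $\beta$ contains no point $p\in P_\omega$ with $D/3\leq d(x,p)\leq 2D/3$.
\end{lemma}

\begin{proof}
As $P_\omega$ is closed, some arc meets it exactly in its endpoints $x\neq y$. Choose interior points $x',y'$ of this arc within $D/4$ of $x,y$ respectively. The subarc between them is at positive distance from $P_\omega$, so $x'$ and $y'$ are joined by a limit path missing $P_\omega$. Extend this path by limits of geodesics from $x$ to $x'$ and from $y'$ to $y$.
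\end{proof}

\begin{lemma}\label{morse}
Morse collections are asymptotically convex.
\end{lemma}

\begin{proof}
Otherwise take $\beta_n$ as in Lemma \ref{detour}, of length at most $Ld_n$, and fix $K>\max\{1,3L/D\}$. Define the cost of a rectifiable path to be the length it spends in the image of $\beta_n$ plus $K$ times the length it spends outside. Let $\beta'_n$ be a path from $x_n$ to $y_n$ whose cost is within $1$ of the infimum.

Comparison with a geodesic shows that a subpath of $\beta'_n$ from $p$ to $q$ has length at most $Kd(p,q)+1$. Hence $\beta'_n\subseteq N_\mu(P_n)$, with $\mu$ independent of $n$. Comparison with $\beta_n$ shows that $\beta'_n$ spends length at most $(Ld_n+1)/K<Dd_n/3$ outside $\beta_n$. So it meets $\beta_n$ at a point $p_n$ with $Dd_n/3\leq d(x_n,p_n)\leq2Dd_n/3$. The limit of $(p_n)$ lies in $\beta\cap P_\omega$, a contradiction.
\end{proof}

\begin{lemma}\label{T1}
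If $\calP$ is asymptotically convex and satisfies $(\alpha_1)$, then $(T_1)$ holds in every cone.
\end{lemma}

\begin{proof}
We claim that there is $D_0\geq1$ such that, if a geodesic of length $D\geq D_0$ has endpoints in $N_{D/10}(P)$ with $P\in\calP$, then its middle half lies in $N_{D/20}(P)$. If not, some cone contains a geodesic of length $1$ whose endpoints are within $1/10$ of a limit set $P_\omega$ and whose middle half is not contained in $P_\omega$. Join its endpoints to $P_\omega$ by geodesics of length at most $1/10$. These miss each other and the middle half. So the union of the three geodesics contains an arc with endpoints in $P_\omega$ that includes the middle half. This contradicts arc-convexity.

Apply the claim repeatedly, until the length drops below $D_0$. We find that a geodesic of any length $D$ with endpoints in $N_{D/10}(P)$ has its midpoint in $N_{D_0}(P)$.

Suppose now that the limits of $(P_n)$ and $(P'_n)$ share distinct points $(x_n)$ and $(y_n)$. By arc-convexity both contain the limit of geodesics $[x_n,y_n]$. Hence the midpoints of the two halves of $[x_n,y_n]$ lie in $N_{D_0}(P_n)\cap N_{D_0}(P'_n)$. Their distance diverges, so $P_n=P'_n$ by $(\alpha_1)$.
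\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $\lambda$ be the undistortion constant.

\medskip
{\bf Claim.} Let $\alpha_n,\beta_n$ be paths of length $O(d_n)$ from $x_n$ to $y_n$, whose limits $\alpha,\beta$ join points $x,y$ at distance $D>0$. Suppose that no $p\in\alpha\cap\beta$ satisfies $D/3\leq d(x,p)\leq2D/3$. Then there are $P'_n\in\calP$, numbers $t_n\geq\lambda$ with $B(t_n)=o(d_n)$, and points $p_n,q_n\in\alpha_n$ and $p'_n\in\beta_n$, all three in $N_{t_n}(P'_n)$, whose limits satisfy
$$d(x,p)=d(x,p')=D/3,\qquad d(x,q)=2D/3.$$

Subdividing $\alpha_n$ and $\beta_n$ gives a plain loop $\gamma$ with $O(d_n)$ edges. It splits at a scale $u=u_n=o(d_n)$, with some parameter $t_n$. After increasing $u$ to be at least $B(\lambda)$, we may assume $t_n\geq\lambda$. Set $f=d(x_n,\cdot)$, $a=Dd_n/3$ and $b=2Dd_n/3$. Let $A$ and $A'$ be the sets of subdivision points of $\alpha_n$ and $\beta_n$, respectively, at which $a-u\leq f\leq b+u$. The hypothesis on $\alpha\cap\beta$ gives $d(A,A')>u$ $\omega$-almost surely.

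Say that an edge \emph{crosses} $s\in[a,b]$ if $f>s$ at exactly one of its endpoints. Consider an edge of length at most $u$ with endpoints in $\Gamma$. If it crosses some $s\in[a,b]$, or has an endpoint with $a\leq f\leq b$, then its endpoints are both in $A$ or both in $A'$.

For a cycle $z$ on $\Gamma$ with edges of length at most $u$, let $c_s(z)\in\mathbb Z/2$ count the edges of $z$ that cross $s$ and have endpoints in $A$. Any set of vertices is left by an even number of edges of $z$. Applied to $\{f>s\}$, this shows that $c_s(z)$ also counts the edges that cross $s$ and have endpoints in $A'$. Applied to $A\cap\{a<f\leq b\}$, it shows that $c_a(z)=c_b(z)$.

We have $c_a(\gamma)=1$, because the subdivided path $\alpha_n$ crosses $a$ an odd number of times. So some summand $z$ of the splitting has $c_a(z)=c_b(z)=1$. It has vertices $p_n,q_n\in A$ and $p'_n\in A'$ at which $f$ is within $u$ of $a$, $b$ and $a$ respectively. In particular its diameter exceeds $u$, so its vertices lie in some $N_{t_n}(P'_n)$. This proves the Claim.

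\medskip
{\bf Arc-convexity and $(T_1)$.} Suppose that the limit set $P_\omega$ of $(P_n)$ is not arc-convex. Take $\beta_n$ as in Lemma \ref{detour}, and join its endpoints by a path $\alpha_n\subseteq N_\lambda(P_n)$ of length $O(d_n)$. The Claim applies, as $\alpha\subseteq P_\omega$. The points $p_n,q_n$ lie in $N_{t_n}(P_n)\cap N_{t_n}(P'_n)$ and $d(p_n,q_n)>B(t_n)$, so $P'_n=P_n$. Since $t_n=o(d_n)$, we get $p'\in\beta\cap P_\omega$, contrary to the choice of $\beta$.

Hence $\calP$ is asymptotically convex. In particular limit sets are geodesic, and $(T_1)$ holds by Lemma \ref{T1}.

\medskip
{\bf Property $(T_2)$.} A non-trivial simple geodesic triangle is the union of a side $c\colon[0,D]\to X_\omega$ in the cone $X_\omega$, joining points $x\neq y$, and an arc $c'$ that meets $c$ only at $x,y$. Let $\eta>0$ be the distance from $c'$ to the middle third of $c$. Choose a limit path $\beta\subseteq N_{\eta/3}(c')$ from $x$ to $y$.

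Subdivide $c$ with mesh at most $\eta/3$, using $c(D/3)$ and $c(2D/3)$ among the subdivision points. Join consecutive points by limits of geodesics. The resulting limit path $\alpha$ has length $D$, so it is a geodesic, and its middle third misses $\beta$. The Claim gives a limit set containing $p=c(D/3)$ and $q=c(2D/3)$. The triangle is the union of two arcs from $p$ to $q$, so it lies in this limit set.
\end{proof}

We record one more consequence of arc-convexity.

\begin{lemma}\label{polygon}
Let $\calP$ be Morse and satisfy $(\alpha_1)$. For each $k\geq2$ there is $\tau(k)\geq1$ such that, for $t\geq\tau(k)$, every $t$-polygon with $m\leq k$ sides has perimeter at most $5mt$. In particular $B(t)\leq5t$ for $t\geq\tau(2)$, and $\calP$ is $5\tau(2)$-isolated.
\end{lemma}

\begin{proof}
Otherwise, for some fixed $m$, there are $t_n$-polygons with $m$ sides and perimeter $d_n>5mt_n$, where $t_n\to\infty$. Pass to the cone with scaling factors $d_n$, based at their first vertices, and set $s=\lim_\omega t_n/d_n\leq1/(5m)$. Denote the limits of the vertices and labels by $x_i$ and $Q_i$. Each $Q_i$ is a point or a limit set. By Lemmas \ref{morse} and \ref{T1}, the $Q_i$ are arc-convex and any two of them share at most one point.

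Choose $p_i,q_i\in Q_i$ within $s$ of $x_i,x_{i+1}$ respectively, and geodesics $[p_i,q_i]\subseteq Q_i$. Let $E$ be a union of geodesics $[q_i,p_{i+1}]$, one for each $i$. Its one-dimensional Hausdorff measure satisfies $\mathcal H^1(E)\leq2ms$.

If $p_i\neq q_i$, then $E\cup\bigcup_{j\neq i}[p_j,q_j]$ contains an arc from $q_i$ to $p_i$. This arc lies in $Q_i$, so all but finitely many of its points lie in $E$. Therefore $d(p_i,q_i)\leq\mathcal H^1(E\cap Q_i)$. The sets $E\cap Q_i$ have finite pairwise intersections, so
$$1=\sum_i d(x_i,x_{i+1})\leq2ms+\mathcal H^1(E)\leq4ms\leq4/5,$$
a contradiction. The last assertion follows from the case $m=2$.
\end{proof}

\section{Small area suffices}

In this section we prove Theorem \ref{main}. In the first three subsections, $\calP$ satisfies $(\alpha_1)$ and $\gamma$ is a plain loop.

\subsection{Fillings at a given scale}

\begin{defn}
Let $t\geq1$ and let $S\supseteq\Gamma$ be a finite subset of $X$. A \emph{$t$-filling of $\gamma$ on $S$} is an expression $\gamma=\sum_Q z_Q$ as a finite sum over distinct labels, where $z_Q$ is a cycle on $S\cap N_t(Q)$. Its \emph{size} is $|S\setminus\Gamma|$. Its \emph{graph} $G$ has vertex set $S$, and its edges are those that occur in some $z_Q$.
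\end{defn}

A $t$-filling is also a $t'$-filling for $t'\geq t$. We will use four observations.

\begin{itemize}
\item[(F1)] An edge of $G$ that is not an edge of $\gamma$ occurs in at least two of the $z_Q$. Hence all edges of $G$ have length at most $B(t)$.

\item[(F2)] Let $\pi\colon S\to X$ fix $\Gamma$ and move points by at most $s$. Applying $\pi$ to all edges, and deleting those that collapse, gives a $(t+s)$-filling on $\pi(S)$. We say that we \emph{push} the filling by $\pi$.

\item[(F3)] If $\Area_r(\gamma)\leq m$, then $\gamma$ has an $r$-filling of size at most $rm$ whose edges have length at most $r$. Indeed, as $\gamma$ is plain, each edge of each $z_P$ in \eqref{area} occurs in a cell. Label each cell by one of its vertices, and add up the cells with the same label.

\item[(F4)] For $U\subseteq S\setminus\Gamma$, let $\partial U$ be the set of vertices outside $U$ that are adjacent to $U$. Let $z^U_Q$ be the sum of the edges of $z_Q$ with an endpoint in $U$. Then $\sum_Qz^U_Q=0$, and the boundary $\partial z^U_Q$ is a subset of $\partial U\cap N_t(Q)$ of even cardinality.
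\end{itemize}

\subsection{Undistorted collections}

A \emph{tripod} at $v\in S\setminus\Gamma$ consists of three embedded paths in $G$ from $v$ to $\Gamma$, any two of which meet only at $v$. We use the fan version of Menger's theorem \cite[Section 3.3]{Di}: if there is no tripod at $v$, then some set of at most two vertices other than $v$ meets all paths from $v$ to $\Gamma$.

\begin{lemma}\label{tripod}
Given a $t$-filling of $\gamma$ on $S$ with graph $G$, there is a $t$-filling of $\gamma$ on a set $S'\subseteq S$ such that $G$ contains a tripod at each point of $S'\setminus\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. If there is a tripod at each point of $S\setminus\Gamma$, take $S'=S$. Otherwise Menger's theorem gives a non-empty connected set $U\subseteq S\setminus\Gamma$ with $|\partial U|\leq2$.

For each $Q$, either $\partial z^U_Q=\emptyset$, or $\partial z^U_Q=\partial U$ consists of two points $a,b\in N_t(Q)$. Replace the part $z^U_Q$ of $z_Q$ by $0$ in the first case and by the edge $ab$ in the second. The second case occurs for an even number of labels, by (F4). So we obtain a $t$-filling of $\gamma$ on $S\setminus U$.

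The only edge of the new graph that may not belong to $G$ is $ab$. If this edge has been added, then $a$ and $b$ are joined in $G$ by a path with interior in $U$. A tripod uses $ab$ at most once, so a tripod in the new graph gives a tripod in $G$ at the same vertex. Now apply the inductive hypothesis to the new filling.
\end{proof}

\begin{defn}
A \emph{weight} for a $t$-filling is a function $w\colon S\setminus\Gamma\to[0,t]$ such that $d(x,y)\leq w(x)+w(y)$ for all edges $xy$ of $G-\Gamma$. Its \emph{total} is the sum of its values.
\end{defn}

The next lemma is the key step. The principle that failure to look like a segment at all scales forces extra length is familiar from \cite{BJ,Az}.

\begin{lemma}\label{coarsen}
If $\gamma$ has a $t$-filling with a weight of total $\ell$, then it has a $50B(t)$-filling with a weight of total at most $5\ell/6$.
\end{lemma}

\begin{proof}
Set $b=B(t)\geq2t$ and $R=21b$, and let $S'$ be as in Lemma \ref{tripod}. Let $Z$ be a maximal subset of $\{v\in S':d(v,\Gamma)>2R\}$ with pairwise distances greater than $2R$. Set $\rho=\frac{17}{2}b|Z|$. We construct two $50b$-fillings.

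For the first, push the filling on $S'$ by a closest point map to $Z\cup\Gamma$. Points move by at most $2R$. By (F1) the new edges have length at most $b+4R=85b$. So the constant $85b/2$ is a weight, of total $5\rho$.

For the second, note that the balls $N_R(v)$, $v\in Z$, are disjoint from each other and from $\Gamma$. Push the original filling by the map that sends $S\cap N_R(v)$ to $v$, for each $v\in Z$, and fixes all other points. Give each $v\in Z$ the weight $R+t$ and keep the other weights. This is a weight, by the triangle inequality.

To estimate its total, fix $v\in Z$ and a leg $v=v_0,v_1,\dots$ of a tripod in $G$. Let $v_k$ be the first vertex of the leg outside $N_R(v)$. Then $d(v,v_k)\leq R+b<2R$, so none of $v_0,\dots,v_k$ lies in $\Gamma$. Hence
$$R<\sum_{0\leq i<k}\big(w(v_i)+w(v_{i+1})\big)\leq2t+2\sum_{0<i<k}w(v_i).$$
The three legs meet only at $v$, so the original weight of $S\cap N_R(v)$ is at least $3(R/2-t)$. Replacing it by $R+t$ saves at least $R/2-4t\geq17b/2$. The second total is therefore at most $\ell-\rho$.

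Finally, $\min\{5\rho,\ell-\rho\}\leq5\ell/6$.
\end{proof}

\begin{lemma}\label{weightsplit}
If $\gamma$ has a $t$-filling with a weight of total $\ell$, then it splits at scale $u=2\ell+2B(t)$.
\end{lemma}

\begin{proof}
Each component $U$ of $G-\Gamma$ has diameter at most $2\ell$, so $\partial U\subseteq\Gamma$ has diameter at most $u$. For each $Q$, group the points of $\partial z^U_Q$ in pairs, and let $y^U_Q$ be the sum of the corresponding edges. By (F4), $y^U=\sum_Qy^U_Q$ is a cycle on $\partial U$, and
$$z'_Q=z_Q+\sum_U\big(z^U_Q+y^U_Q\big)$$
is a cycle on $\Gamma\cap N_t(Q)$. Moreover $\gamma=\sum_Qz'_Q+\sum_Uy^U$, and all edges involved have length at most $u$. If the label $Q$ is a point, then $z'_Q$ has diameter at most $2t\leq u$.
\end{proof}

We obtain a gap theorem for every function $B$. Define $t_0=1$ and $t_{j+1}=50B(t_j)$, and let $J(n)$ be the largest $j$ with $t_j\leq n$. Notice that $J(n)\to\infty$.

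\begin{prop}[Sufficiency of (RH5) and (RH6)]\label{gap}
Let $\calP$ be undistorted and satisfy $(\alpha_1)$. If
$$\delta_r(n)=o\big(n\,(6/5)^{J(n)}\big),$$
then $X$ is hyperbolic relative to $\calP$. In particular, this is the case if (RH5) or (RH6) holds.
\end{prop}

\begin{proof}
Choose $i$ with $t_i\geq r$, and let $\gamma$ have at most $n$ edges. The filling given by (F3) is a $t_i$-filling. The constant $r$ is a weight for it, of total at most $r^2\delta_r(n)$. By Lemmas \ref{coarsen} and \ref{weightsplit}, for every $j\geq i$ the loop $\gamma$ splits at scale
$$2r^2\delta_r(n)(5/6)^{j-i}+t_{j+1}.$$
Fix an integer $h\geq0$ and, for large $n$, take $j=J(n)-h-1$. The first term is then $o(n)$. The second is at most $100^{-h}n$, since each term of the sequence $(t_j)$ is at least $100$ times the previous one. As $h$ is arbitrary, Theorem \ref{split} applies.

Under (RH5) the hypothesis holds because $J(n)\to\infty$. Under (RH6) we have $t_j\leq(50M)^j$, and so $(6/5)^{J(n)}\geq\frac56n^{\theta(M)}$.
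\end{proof}

\subsection{Morse collections}

When Lemma \ref{polygon} is available, coarsening is much more efficient. The minimal separating set in Step (I) below is adapted from Papasoglu's work on Uryson width \cite{Pa}.

\begin{lemma}\label{square}
Let $k\geq2$ be an integer and $t\geq1$. Suppose that every $t$-polygon with $m\leq k^2$ sides has perimeter at most $5mt$. If $\gamma$ has a $t$-filling of size $N$, then it has a $200kt$-filling of size at most $N/k^2$.
\end{lemma}

\begin{proof}
Set $L=8kt$. The case $m=2$ of the hypothesis gives $B(t)\leq5t$, so the edges of $G$ have length at most $5t\leq L/2$. Let
$$F=\{v\in S:\ d(v,\Gamma)>5L\ \text{ and }\ |S\cap N_{5L}(v)|\leq k^2\}.$$
We will remove the part of the filling that lies deep inside $F$.

\medskip
{\bf Step (I).} Choose $W\subseteq F$ of least cardinality such that every component of the subgraph induced on $F\setminus W$ has diameter at most $4L$. Call these components \emph{chambers}. We claim that
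\begin{equation}\label{sparse}
|W\cap N_L(v)|\leq k\qquad\text{for all }v\in F.
\end{equation}
Divide $N_{2L}(v)\setminus N_L(v)$ into $k$ concentric shells of width $8t$. One of them meets $F$ in a set $\Sigma$ of at most $k$ points. Set $W'=(W\setminus N_L(v))\cup\Sigma$. No edge jumps across the shell. So a component of $F\setminus W'$ either lies in $N_{2L}(v)$, or lies beyond the shell and is contained in a chamber. Minimality gives $|W|\leq|W'|$, which proves \eqref{sparse}.

\medskip
{\bf Step (II).} Call a $t$-polygon \emph{admissible} if it has at most $k^2$ sides and its vertices are distinct points of $W$. An admissible polygon has at most $k$ sides. Otherwise, by averaging, some $k$ consecutive sides would have total length at most $5kt\leq L$, and their $k+1$ vertices would violate \eqref{sparse}.

Consider the equivalence relation on $W$ generated by being vertices of a common admissible polygon. Call its classes \emph{clusters}. By (F1), adjacent points of $W$ form an admissible polygon with two sides, so they lie in the same cluster.

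We claim that the cluster of $x$ is contained in $N_L(x)$. If not, take a shortest sequence $\Pi_1,\dots,\Pi_s$ of admissible polygons such that $x\in\Pi_1$, consecutive polygons share a vertex, and $\Pi_s\not\subseteq N_L(x)$. Then $\Pi_1,\dots,\Pi_{s-1}$ lie in $N_L(x)$, and no point belongs to more than two of them. By \eqref{sparse} they have at most $2k$ sides altogether, so the whole sequence has at most $3k$ sides. The diameter of a polygon is at most half its perimeter. Hence $\Pi_s$ lies within $15kt/2<L$ of $x$, a contradiction.

\medskip
{\bf Step (III).} Let $U$ be a chamber with $\partial U\subseteq F$. We claim that each $z_Q$ has an even number of edges between $U$ and any given cluster.

We have $\partial U\subseteq W$. Also $\partial U\subseteq N_{5L}(v)$ for any $v\in U$, so $|\partial U|\leq k^2$. Form the bipartite graph in which $x\in\partial U$ is joined to the label $Q$ if $x\in\partial z^U_Q$. By (F4) all its degrees are even, so its edges can be partitioned into embedded circuits. Each circuit $x_1,Q_1,\dots,x_m,Q_m$ is an admissible polygon. Thus each set $\partial z^U_Q$ is partitioned into pairs, each contained in a cluster. This proves the claim, because a point $x\in\partial U$ lies in $\partial z^U_Q$ exactly when an odd number of edges of $z_Q$ join it to $U$.

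\medskip
{\bf Step (IV).} Push the filling by a map $\pi$ that fixes $S\setminus F$ and collapses each chamber and each cluster to one of its points. This gives a $(t+4L)$-filling.

Let $v\in\pi(S)$ be at distance more than $6L$ from $S\setminus F$. If $v$ represents a chamber $U$, then $\partial U\subseteq F$. If $v$ represents a cluster, then every edge of $G$ leaving this cluster ends in a chamber $U$ with $U\cup\partial U\subseteq N_{6L}(v)$, so again $\partial U\subseteq F$. In both cases Step (III) shows that the edges at $v$ cancel in the image of each $z_Q$. We may therefore discard all such $v$. The remaining vertices lie within $6L$ of $S\setminus F$.

Let $Z$ be a maximal subset of $(S\setminus F)\setminus N_{5L}(\Gamma)$ with pairwise distances greater than $10L$. The balls $N_{5L}(v)$, $v\in Z$, are disjoint, and each contains more than $k^2$ points of $S\setminus\Gamma$. So $|Z|\leq N/k^2$. All remaining vertices are within $16L$ of $Z\cup\Gamma$. Pushing them to this set gives a $(t+20L)$-filling, and $t+20L\leq200kt$.
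\end{proof}

\begin{prop}[Sufficiency of (RH7)]\label{rh7}
If (RH7) holds, then $X$ is hyperbolic relative to $\calP$.
\end{prop}

\begin{proof}
We may assume $\epsilon<1$. Choose $k$ so large that
$$\kappa=\frac{\log(200k)}{2\log k}<\frac1{2-\epsilon},$$
and set $t=\max\{r,\tau(k^2)\}$, with $\tau$ as in Lemma \ref{polygon}. By (F3), a plain loop with at most $n$ edges has a $t$-filling of size at most $N=1+r\delta_r(n)$.

Apply Lemma \ref{square} $j$ times, where $j$ is least with $k^{2j}>N$. We get a $t'$-filling of size $0$, where
$$t'=(200k)^jt\leq200kt\,N^\kappa=o(n).$$
By Lemma \ref{weightsplit} with $\ell=0$, the loop splits at scale $2B(t')\leq10t'$. Theorem \ref{split} applies.
\end{proof}

\begin{rem}\label{gromov}
If $\calP=\emptyset$, the sides of a $t$-polygon have length at most $2t$, so Lemma \ref{square} applies for all $k$ and $t$. A single application, with $t=r$ and $k=\lfloor\sqrt N\rfloor+2$, then shows that $\delta_r(n)=o(n^2)$ implies hyperbolicity. This is Gromov's theorem for our notion of area.
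\end{rem}

\subsection{Osin's inequality}

We now make no assumption on $\calP$. The arguments of this subsection are metric versions of those for groups in \cite{Os,Bo12}.

In a hyperbolic graph there is $k$ such that every closed edge path with $n$ edges can be cut into at most $n$ closed edge paths with at most $k$ edges each \cite[III.H.2.6--2.7]{BH}. So, if $\hat X$ is hyperbolic, then
\begin{equation}\label{dehn}
\hat\delta_r(n)\leq n\,\hat\delta_r(k)\qquad\text{for all }r\text{ and }n.
\end{equation}
Call a loop \emph{reduced} if it visits no point twice and contains at most one $P$-edge for each $P\in\calP$.

\begin{lemma}\label{fine}
Suppose that $\hat X$ is hyperbolic and that, for each $k$, the reduced loops with at most $k$ edges have uniformly bounded diameter. Then $\hat\delta_r(n)=O(n)$ for all large $r$.
\end{lemma}

\begin{proof}
Take $k$ as in \eqref{dehn}, and $r$ so large that all reduced loops with at most $k$ edges are $r$-cells. A loop that visits a point twice is a sum of two loops with fewer edges. Consider next a loop $e_1pe_2q$, where $e_1,e_2$ are $P$-edges. Close up each of the paths $p,q$ by a $P$-edge, unless it is already closed. This expresses the loop as the sum of two loops with fewer edges and a cycle of $P$-edges. By induction $\hat\delta_r(k)\leq2^k$, and we conclude by \eqref{dehn}.
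\end{proof}

\begin{prop}[Sufficiency of (RH4)]\label{rh4}
(RH4) implies (RH5).
\end{prop}

\begin{proof}
The function $\hat\delta_r$ is non-decreasing, so it is finite everywhere. Let $\gamma$ be a loop with $n$ edges, written as in \eqref{area} with $m\leq\hat\delta_r(n)$. The cycles $z_P$ have at most $n+rm$ edges altogether. Coning each $z_P$ from a point of $P$, we write their sum as a sum of at most $n+rm$ triangles of $\hat X$. Remarks \ref{graph} and \ref{gromov}, applied to the metric graph $\hat X$ and the empty collection, show that $\hat X$ is hyperbolic. By \eqref{dehn} we get $\delta_r(n)\leq\hat\delta_r(n)\leq Cn$ for some $C$.

Suppose that a loop with $n$ edges contains exactly one $P$-edge, with endpoints $x,y$. Then the sum of the $P$-edges of the cells in \eqref{area} has boundary $\{x,y\}$. So $x$ and $y$ are joined by at most $rCn$ $P$-edges, each of length at most $r$.

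Given distinct $x,y\in P$, apply this to the loop formed by their $P$-edge and a subdivided geodesic, for which $n\leq d(x,y)+2$. Replacing the resulting $P$-edges by geodesics, we see that $\calP$ is undistorted.

Finally, take two points of $N_t(P)\cap N_t(P')$, where $P\neq P'$, and let $x,y\in P$ be within $t+1$ of them. If $x\neq y$, complete their $P$-edge to a loop using two plain paths with at most $2t+3$ edges each and at most one $P'$-edge. We obtain $d(x,y)\leq r^2C(4t+8)$, and $(\alpha_1)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the four conditions implies relative hyperbolicity, by Propositions \ref{gap}, \ref{rh7} and \ref{rh4}.

Conversely, let $X$ be hyperbolic relative to $\calP$. By Theorem \ref{known} and Lemma \ref{polygon}, $\hat X$ is hyperbolic and $\calP$ is Morse, undistorted and $M$-isolated for some $M$. In a reduced loop, label each $P$-edge by $P$ and each plain edge by its initial point. This makes the loop a $t$-polygon for every $t\geq1$. So a reduced loop with at most $k$ edges has diameter at most $5k\tau(k)$. Lemma \ref{fine} gives $\delta_r(n)\leq\hat\delta_r(n)=O(n)$ for all large $r$, and all four conditions hold.
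\end{proof}

\section{Applications and examples}

\subsection{Coarse connectedness}

The coned-off space of \cite{Si} is obtained from $X$ by fixing a net in each $P\in\calP$, with uniform constants, and joining any two of its points by a unit segment called a $P$-component. Condition (RH2) asks that this space be hyperbolic and have the BCP property. We need only the following part of BCP. For each $L$ there is $K$ such that, if two $L$-quasi-geodesic standard paths without backtracking have the same endpoints, and one has a $P$-component with endpoints at least $K$ apart in $X$, then the other has a $P$-component too.

\begin{cor}\label{rh2}
For any collection $\calP$ of non-empty subsets, (RH2) is equivalent to $X$ being hyperbolic relative to $\calP$.
\end{cor}

\begin{proof}
Relative hyperbolicity implies uniform coarse connectedness by Theorem \ref{known}(1), and hence (RH2) by \cite{Si}.

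Conversely, assume (RH2), so that $\hat X$ is hyperbolic. Take a reduced loop with at most $k$ edges. Replace its plain edges by geodesics, and each other edge by two geodesics of bounded length leading to the net and at most one component. A $P$-component of the result and its complementary path are standard paths without backtracking. They have length bounded in terms of $k$, so they are uniform quasi-geodesics. The second has no $P$-component, so the endpoints of the first are uniformly close in $X$. Thus Lemma \ref{fine} applies and gives (RH4).
\end{proof}

\subsection{Groups}

Let $G$ be a group with finite generating set $A$, finitely presented relative to finitely generated subgroups $H_1,\dots,H_k$. Let $D(n)$ be the largest relative area, in the sense of \cite{Os}, of a word of length at most $n$ \emph{in the alphabet $A^{\pm1}$} that represents the identity. The family $\{H_i\}$ is \emph{almost malnormal} if $H_i\cap gH_jg^{-1}$ is finite unless $i=j$ and $g\in H_i$.

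\begin{cor}
The following are equivalent.
\begin{enumerate}
\item $G$ is hyperbolic relative to $H_1,\dots,H_k$.
\item $\{H_i\}$ is almost malnormal, each $H_i$ is undistorted, and $D(n)=O(n)$.
\item $\{H_i\}$ is almost malnormal, each $H_i$ is Morse, and $D(n)=O(n^{2-\epsilon})$ for some $\epsilon>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $X$ be the Cayley graph and $\calP$ the collection of left cosets of the $H_i$. By \cite[Theorem 1.11 and Appendix]{DS}, (1) holds if and only if $X$ is hyperbolic relative to $\calP$. It is known that (1) implies (2) and (3) \cite{Os,DS}.

By Remark \ref{graph} we have $\delta_r(n)\leq D(2n)+n$ for large $r$. In view of (RH5) and (RH7), it remains to recall why almost malnormality gives $(\alpha_1)$. Let $gH_j\neq H_i$. If $h,h'\in H_i$ and $hs,h's\in gH_j$ for some $s\in G$, then $h'h^{-1}\in H_i\cap gH_jg^{-1}$. Letting $s$ range over a ball, we see that $N_t(H_i)\cap N_t(gH_j)$ is bounded. Up to translation only finitely many pairs of cosets have intersecting $t$-neighborhoods, so the bound is uniform.
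\end{proof}

\subsection{Enlarging the peripheral sets}

The following is a metric version of the theorems of Bowditch and Yang mentioned in the introduction.

\begin{cor}
Let $X$ be hyperbolic relative to $\calP$. Let $\calP'$ be a collection of non-empty subsets, and suppose that for some $K$ each member of $\calP$ lies in the $K$-neighborhood of a member of $\calP'$. Then $X$ is hyperbolic relative to $\calP'$ if and only if $\calP'$ is undistorted and satisfies $(\alpha_1)$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{known}. By Theorem \ref{main} and (F3), a plain loop with $n$ edges has an $r$-filling for $\calP$ of size $O(n)$, with edges of length at most $r$. After relabelling and adding up cycles with the same label, this is an $(r+K)$-filling for $\calP'$. Such fillings are all that the proof of Proposition \ref{gap} uses about area.
\end{proof}

\subsection{Carpets}

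The examples for Theorem \ref{sharp} are unbounded Sierpi\'nski carpets, whose holes are the members of $\calP$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $X=\mathbb R^2$ with the supremum metric. Given integers $a_j\geq4$, set $s_0=1$ and $s_j=a_js_{j-1}$. A \emph{$j$-square} is a closed square of the grid $s_j\mathbb Z^2$. For $j\geq1$, its \emph{core} is the concentric closed square of side $s_j-2s_{j-1}$, and its \emph{frame} consists of the remaining $4a_j-4$ $(j-1)$-squares. Cores of $j$-squares are at distance at least $s_{j-1}$ from the origin, so each core is contained in a maximal one. Let $\calP$ be the collection of maximal cores. It is undistorted, since squares are convex.

\medskip
{\bf Isolation.} Let $P\neq P'$ in $\calP$ be the cores of an $i$-square and a $j$-square, with $i\leq j$. By maximality of $P$, the interior of that $i$-square misses $P'$. So $d(P,P')\geq s_{i-1}$. If $N_t(P)\cap N_t(P')$ is non-empty, then $s_{i-1}\leq2t$ and the intersection has diameter at most $s_i+2t$. This gives $(\alpha_1)$. If all $a_j$ are equal to $a$, it shows that $\calP$ is $(2a+2)$-isolated.

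\medskip
{\bf Failure of relative hyperbolicity.} The core of $[0,s_j]^2$ belongs to $\calP$. The cone with scaling factors $s_j$, based at the origin, is a plane. In it these cores converge to a square of side between $1/2$ and $1$, which is not arc-convex. By Theorem \ref{known} and Lemma \ref{morse}, $X$ is not hyperbolic relative to $\calP$.

\medskip
{\bf Area.} Rounding coordinates down, we write a plain loop with at most $n$ edges as the sum of at most $n$ $5$-cells and a loop $\gamma'$ in the unit grid with at most $2n$ edges. The cycle $\gamma'$ bounds a finite set $E$ of unit squares, contained in a square $T$ of side $n$. Call a unit square \emph{free} if it lies in no core, and let $f$ be the number of free squares in $T$.

Let $E_P$ be the set of squares of $E$ that lie in $P$. Then $\gamma'$ is the sum of the cycles $\partial E_P$ and the boundaries of at most $f$ free squares. The cycles $\partial E_P$ are pairwise disjoint, so they have at most $2n+4f$ edges altogether. Each such edge can be exchanged for the parallel $P$-edge at the cost of one cell with two edges. The area of the original loop is therefore at most $3n+5f$.

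Let $s_j\leq n<s_{j+1}$. Each free square lies in a $j$-square that belongs to the frame of a $(j+1)$-square. The square $T$ meets at most four $(j+1)$-squares. Along each side of each of their frames it meets at most $3n/s_j$ $j$-squares. A $j$-square contains at most $\prod_{i\leq j}(4a_i-4)\leq4^js_j$ free squares. Hence $f\leq48\cdot4^jn$, and
$$\delta_5(n)\leq250\cdot4^jn\qquad\text{for }s_j\leq n<s_{j+1}.$$

For (1), choose the $a_j$ so large that $g(n)\geq4^jn$ whenever $j\geq1$ and $n\geq s_j$. For (2), take all $a_j$ equal to $a=\lfloor M/2\rfloor-1\geq\sqrt M$. Then $\calP$ is $M$-isolated, $4^j\leq n^{\log4/\log a}$, and
$$\frac{\log4}{\log a}\leq\frac{\log16}{\log M}\leq50\,\theta(M).\qedhere$$
\end{proof}

Two points remain open. The proof of Proposition \ref{rh7} loses a constant factor at each step, so it does not cover all subquadratic functions. Also, the collections above do not come from subgroups.

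\begin{quest}
Can $O(n^{2-\epsilon})$ be replaced by $o(n^2)$ in (RH7)? Does a subquadratic bound on $D(n)$ suffice for an almost malnormal family of undistorted subgroups?
\end{quest}

\begin{thebibliography}{MPSV}

\bibitem[Az]{Az} J. Azzam, \emph{Hausdorff dimension of wiggly metric spaces}, Ark. Mat. 53 (2015).

\bibitem[BJ]{BJ} C. J. Bishop and P. W. Jones, \emph{Wiggly sets and limit sets}, Ark. Mat. 35 (1997).

\bibitem[Bo95]{Bo95} B. H. Bowditch, \emph{A short proof that a subquadratic isoperimetric inequality implies a linear one}, Michigan Math. J. 42 (1995).

\bibitem[Bo12]{Bo12} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Di]{Di} R. Diestel, \emph{Graph theory}, Graduate Texts in Mathematics 173, Springer.

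\bibitem[Dr]{Dr} C. Dru\c{t}u, \emph{Relatively hyperbolic groups: geometry and quasi-isometric invariance}, Comment. Math. Helv. 84 (2009).

\bibitem[DMS]{DMS} C. Dru\c{t}u, S. Mozes and M. Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[DS]{DS} C. Dru\c{t}u and M. Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D. Osin and M. Sapir, Topology 44 (2005).

\bibitem[Gr]{Gr} M. Gromov, \emph{Hyperbolic groups}, in Essays in group theory, Springer, 1987.

\bibitem[GM]{GM} D. Groves and J. F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem[HMS]{HMS} S. Hughes, E. Mart\'inez-Pedroza and L. J. S\'anchez Salda\~na, \emph{Quasi-isometry invariance of relative filling functions}, with an appendix by A. Minasyan, arXiv:2107.03355.

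\bibitem[MP]{MP} E. Mart\'inez-Pedroza, \emph{A note on fine graphs and homological isoperimetric inequalities}, arXiv:1501.01259.

\bibitem[Mi]{Mi} F. Milizia, \emph{$\ell^\infty$-cohomology: amenability, relative hyperbolicity, isoperimetric inequalities and undecidability}, arXiv:2107.09089.

\bibitem[MPSV]{MPSV} F. Milizia, N. Petrosyan, A. Sisto and V. Vankov, \emph{Cohomological characterisation of hyperbolicity}, arXiv:2409.18871.

\bibitem[Os]{Os} D. V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem[Pa]{Pa} P. Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. 30 (2020).

\bibitem[Si]{Si} A. Sisto, \emph{On metric relative hyperbolicity}, arXiv:1210.8081.

\bibitem[We]{We} S. Wenger, \emph{Gromov hyperbolic spaces and the sharp isoperimetric constant}, Invent. Math. 171 (2008).

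\bibitem[Ya]{Ya} W. Yang, \emph{Peripheral structures of relatively hyperbolic groups}, J. Reine Angew. Math. 689 (2014).

\end{thebibliography}

\end{document}
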